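\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Three-Paramagnon Exchange and Continuous Quantum Phase Transitions
in Clean Itinerant Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum phase transition of a clean itinerant Heisenberg ferromagnet with
$N$ fermion flavors is studied to order $1/N^2$. In $d=3$, the exchange of three
critical paramagnons adds a positive $|m|^{8/3}$ term to the free energy and a
positive $k^{2/3}$ term to the inverse susceptibility. These dominate the known
$m^4\ln m$ and $k^2\ln k$ terms, and they raise the upper critical dimension from
three to four. In the normal state, the fluctuation-induced first order
transition is removed unless the exchange stiffness exceeds a threshold. The
self-consistent equations for the continuous transition have a scale invariant
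solution with dynamical exponent $z=\sqrt5$. For every critical solution, the
upper and lower limits of the scale dependent $z$ lie in $[2,5/2]$ and have
product $5$.
\end{abstract}

\maketitle

Pressure or chemical substitution can lower the Curie temperature of many
metallic ferromagnets to zero. In clean ZrZn$_2$ and UGe$_2$ the transition turns
first order on the way, whereas in Ni$_x$Pd$_{1-x}$ it appears to stay
continuous~\cite{RMP}. Whether a clean isotropic metal can have a ferromagnetic
quantum critical point at all is a long-standing question.

Hertz~\cite{Hertz} found such a point, with mean-field statics and dynamical
exponent $z=3$. Belitz, Kirkpatrick, and Vojta~\cite{BKV} then showed that soft
particle-hole modes produce, in $d=3$, a $k^2\ln k$ term in the inverse
susceptibility and an $m^4\ln m$ term in the free energy. The latter makes the
transition first order. Belitz and Kirkpatrick~\cite{BK} added order parameter
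fluctuations by means of a one-loop renormalization group with two time scales.
They obtained an upper critical dimension $d_c^+=3$, and a parameter region in
which the transition is again continuous, with logarithmic corrections to
mean-field behavior.

Later work has mostly favored a first order transition or a
spiral~\cite{CPR,MC,CGS}. The Eliashberg theory of Maslov and Chubukov~\cite{MC}
weakens the logarithm in $d=3$ to a double logarithm, but keeps its sign.
Rescattering in the Cooper channel, and other higher order processes, can change
the prefactor of the nonanalyticity in a Fermi liquid and even reverse
it~\cite{SF,MC}. They do not change its power, and near criticality the Cooper
channel was argued to matter only at exponentially small energies~\cite{MC}.
Recent assessments~\cite{KB26} conclude that the transition in $d=3$ is
generically first order, the exception being noncentrosymmetric metals with
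strong spin-orbit coupling~\cite{KB20,MLK}. In all of these works the leading
nonanalytic term in $d=3$ is $m^4$ up to logarithms.

Here we identify a stronger singularity, which has the opposite sign. We obtain
four results. (1)~At order $1/N^2$, the critical free energy in $d=3$ contains a
positive term $|m|^{8/3}$. (2)~Hertz's theory fails already for $d<4$.
(3)~The new term removes the first order transition below a threshold value of
the stiffness. (4)~The continuous transition that results differs from
mean-field behavior by powers rather than by logarithms. Results (1) and (2),
and the location of the threshold, follow from an asymptotic calculation at fixed
order in $1/N$. Result (4), and result (3) at the smallest $m$, require a
resummation. We justify the choice of resummed diagrams by power counting, not by
a proof to all orders. As in Ref.~\cite{BK}, we consider the normal state. The
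results are stated next, and the derivations follow them.

We use units with $k_{\rm F}=v_{\rm F}=1$. Let $m$ be the exchange splitting, which is
proportional to the magnetization, and let $Nf/16\pi$ be the free energy density.
The paramagnon propagator for $|\Omega|\ll k\ll1$ is
\begin{equation}
\M(k,\Omega)=\frac{1}{A(k)+|\Omega|/k}\,.
\label{prop}
\end{equation}
At $N=\infty$ one has $A=t+ak^2$ and $f=tm^2+um^4$. We take $u>0$, and a stiffness $a$
of order one or larger. At $t=0$, the leading singular terms of orders $1/N$ and
$1/N^2$ give
\begin{subequations}
\label{main}
\begin{align}
f(m)&=C\,|m|^{8/3}+v\,m^4\ln(|m|/m_0)\,,\label{mainf}\\
A(k)&=ak^2+\tfrac35\,C\,(k/2)^{2/3}+O(N^{-1}k^2\ln k)\,,\label{mainA}\\
C&=\frac{J_3}{\sqrt3\,\pi^3N^2a^{5/3}}\,,\qquad
v=\frac{4(\pi^2-4)}{3\pi^5N}\,.\label{mainC}
\end{align}
\end{subequations}
The number $J_3>0$ is the convergent integral (\ref{J}) below. The $v$ term is the
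known one, and $m_0\sim a^{-1/2}e^{-u/v}$ is the scale of the magnetization jump
that it would cause by itself. Equations (\ref{main}) hold for
$m_*\ll|m|,k\ll a^{-2}$, where $m_*=a^{-5}N^{-9/2}$. For large $a$ there is also a
window $a^{-2}\ll|m|,k\ll a^{-1/2}$, in which $C$ is replaced by $2C$. For $3\le d<4$
the exponents $8/3$ and $2/3$ become $4(d-1)/3$ and $(4d-10)/3$, and the prefactors
stay positive. The second exponent is less than $2$ for $d<4$, so $d_c^+=4$.

The transition out of the paramagnet is first order only if
\begin{equation}
2C<C_1\equiv\frac{3}{4e}\,v\,m_0^{4/3}\,,\qquad\text{that is,}\qquad
a>a_c\sim\frac1N\,e^{4u/3v}\,.
\label{crit}
\end{equation}
It is therefore continuous at large $N$ for any fixed $a$. For $C_1<2C<9C_1/2e$, the
continuous transition is followed by a first order one inside the ordered phase.
The two regimes thus meet at a critical end point.

Below $m_*$ the new term feeds back into itself. The resulting equations have a
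scale invariant solution whose exponents in $d=3$ are
\begin{equation}
z=\delta=\sqrt5\,,\qquad \eta=3-\sqrt5\,,\qquad
\nu=\beta=\frac{1}{\sqrt5-1}\,,\qquad\gamma=1\,.
\label{exps}
\end{equation}
For $3\le d<4$ the relations $\delta=z$, $\eta=3-z$, $\nu=\beta=1/(z-1)$ persist, with
\begin{equation}
z=\tfrac12\left[d-3+\sqrt{d^2-2d+17}\,\right].
\label{zd}
\end{equation}
In $d=4-\epsilon$ this gives $\eta=4\epsilon/5+O(\epsilon^2)$. In $d=3$ we do not claim that
all solutions approach the scale invariant one. Define a scale dependent exponent
at $t=0$ by $kA(k)=k^{z(\ell)}$, with $\ell=\ln(1/k)$, and let $z_-$ and $z_+$ be its lower
and upper limits as $\ell\to\infty$. Every solution obeys
\begin{equation}
2\le z_-\le\sqrt5\le z_+\le\tfrac52\,,\qquad z_-z_+=5\,.
\label{bounds}
\end{equation}
Hence $\eta$ lies asymptotically between $1/2$ and $1$, and if $z(\ell)$ has a limit,
that limit is $\sqrt5$.

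To derive these results we start from the $N$-flavor spin-fermion
action~\cite{CPR},
\begin{equation}
\mathcal{A}=\int\! dx\sum_{\alpha=1}^N\bar\psi_\alpha
\left[\partial_\tau-\tfrac12(\nabla^2+1)-\tfrac12\,\mathbf{M}\cdot\boldsymbol\sigma\right]\psi_\alpha
+\frac N2\int\! dx\ \mathbf{M}\cdot(U^{-1}-c\nabla^2)\mathbf{M}\,.
\end{equation}
After the fermions are integrated out, the $1/N$ expansion is the loop expansion
for $\mathbf{M}$. The density of states per spin is $1/2\pi^2$, so each component of
$\mathbf{M}$ has the propagator $D=(8\pi/N)\M$. We calculate the one-particle
irreducible free energy in a background $\mathbf{M}=m\hat z$.

At one-loop order, the background replaces $|\Omega|/q$ in the transverse
propagator by $(2|\Omega|/\pi q)\arctan[q/(|\Omega|+im\sgn\Omega)]$. The $m$-derivative of the
logarithm of this function is a total derivative in $\Omega$. For $t=0$, the wave
numbers $m<q\ll a^{-1/2}$ therefore contribute
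\begin{equation}
\frac{\partial f}{\partial m}=-\frac{16}{N}\int\!\frac{d^3q}{(2\pi)^3}\,
\arctan\!\left[\frac2\pi\operatorname{artanh}\frac mq\right].
\end{equation}
The term of order $m^3$ yields $v$ in Eq.~(\ref{mainC}). It comes from $q\sim\Omega$, where
$\M$ is of order one. The known nonanalyticity thus gains nothing from the
critical enhancement of $\M$.

At two-loop order there are two diagrams. One is a single fermion loop with two
paramagnon lines. The other is the Aslamazov-Larkin diagram, in which two fermion
triangles $\Gamma^{abc}$ are joined by three paramagnons. It contributes
$-\frac1{12}\Gamma\Gamma DDD$ to the free energy. Related diagrams are known to enforce
spin conservation~\cite{CM09} and to be singular at two-dimensional critical
points~\cite{MS}. We evaluate it in real space, as was done for Fermi-liquid
nonanalyticities in Ref.~\cite{MLK}. For small $\omega$ and $m$ the Green function is
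\begin{equation}
G(r,\omega)=-\frac{1}{2\pi r}\,
\exp\!\left\{\left[\,i\,(1+\tfrac12m\sigma_z)\sgn\omega-|\omega|\,\right]r\right\}.
\label{G}
\end{equation}
It is analytic in $m$, and each $m$-derivative brings down a factor of $r$. A
singularity therefore needs fermion lines of length $R\sim1/m$, and these carry
frequencies $\Omega\sim1/R$. At such a frequency, $\M$ is largest at the wave number
$\kappa$ given by
\begin{equation}
\kappa A(\kappa)=\Omega\,.
\label{kappa}
\end{equation}
We call a paramagnon with $q\sim\kappa$ critical. Its range $1/\kappa$ is much shorter
than $R$.

If all three paramagnons are critical, the two triangles nearly coincide. Since
$\kappa\ll1$, the phase of $GGG$ must also be nearly stationary with respect to each
corner. This requires the corners to be almost collinear, and the frequency on
the long side to be opposite in sign to those on the two short sides. Label the
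middle corner $0$ and the ends $1$ and $2$. Let the short sides be $R_1=xR$ and
$R_2=yR$, with $x+y=1$, and let $\boldsymbol\rho$ be the transverse displacement of the middle
corner from the long side. The two paths from $1$ to $2$ differ in length by
\begin{equation}
\varphi=\rho^2/(2xyR)\,.
\end{equation}

Let the frequency $s\Omega_1$ enter at corner $1$ and $s\Omega_2$ leave at corner $2$, with
$s=\pm1$ and $\Omega_{1,2}>0$. The fermion frequencies have moduli $\Omega_1-\omega$, $\Omega_2-\omega$,
and $\omega$, where $0<\omega<\Omega_<\equiv\min(\Omega_1,\Omega_2)$. The product of the damping
factors in Eq.~(\ref{G}) is then independent of $\omega$. The spin trace is
$\pm2i\epsilon^{abc}_s$, where $\epsilon_s$ is the Levi-Civita tensor with its indices rotated
about $\hat z$ through the angles $0$, $smR_1$, and $smR$. The two orientations of the
loop have phases $e^{\pm is\varphi}$ and opposite traces. Their sum is, up to a fixed
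overall sign,
\begin{equation}
\Gamma^{abc}=\frac N2\,\frac{s\,\Omega_<\,e^{-\Omega_1R_1-\Omega_2R_2}}{(2\pi)^4R_1R_2R}\,
\epsilon_s^{abc}\,\sin\varphi\,.
\label{Gamma}
\end{equation}
The second triangle has $s\to-s$. The explicit factor $s$ therefore cancels the
minus sign of the diagram, and the spin sum is
\begin{equation}
\epsilon_s^{abc}\epsilon_{-s}^{abc}=2\left[\cos2mR_1+\cos2mR_2+\cos2mR\right].
\label{spin}
\end{equation}

Now displace the corners of the second triangle by $\boldsymbol\delta_j$, with weights
$D(\boldsymbol\delta_j)$. Its $\boldsymbol\rho$ changes by the transverse part of
$\boldsymbol\delta_0-y\boldsymbol\delta_1-x\boldsymbol\delta_2$. The two-dimensional Fourier transform of $\sin\varphi$ is
$2\pi xyR\cos S$, with $S=q^2xyR/2$. By Parseval's identity, the integrals over $\boldsymbol\rho$
and the $\boldsymbol\delta_j$ give
\begin{equation}
(xyR)^2\int\! d^2q\,\cos^2\!S\ D(q,\Omega_1-\Omega_2)\,D(yq,\Omega_1)\,D(xq,\Omega_2)\,.
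\end{equation}
The remaining measure is $4\pi R^2\,dR_1dR_2\,d\Omega_1d\Omega_2/(2\pi)^2$. There are three
choices of the middle corner and two of $s$. Collecting the factors, we find
\begin{subequations}
\label{AL}
\begin{align}
f_{\rm AL}&=\int_0^\infty\! dR_1dR_2\ w\,\left[\cos2mR_1+\cos2mR_2+\cos2mR\right]
\equiv\int_0^\infty\! dR\ W(R)\cos2mR\,,\\
w&=\frac{16}{\pi^4N^2R^2}\int_0^\infty\! d\Omega_1d\Omega_2\ \Omega_<^2\,
e^{-2\Omega_1R_1-2\Omega_2R_2}\nonumber\\
&\qquad\times\int_0^\infty\! dq\,q\,\cos^2\!S\
\M(q,\Omega_1-\Omega_2)\,\M(yq,\Omega_1)\,\M(xq,\Omega_2)\,.
\label{w}
\end{align}
\end{subequations}
The terms neglected in the phase are at most of order $\kappa$, $\kappa^4R$, and $m^2R$.
Those neglected in the amplitude, including the $m$-dependence of $\M$, are of
relative order $\kappa$ or $1/\kappa R$. All of them vanish as $R\sim1/m\to\infty$.

The weight $W$ is positive for every positive $\M$. We drop the constant in
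$f_{\rm AL}$ and absorb the $m^2$ term into $t$. What is left is $m^2g(m)$, where
\begin{subequations}
\label{closed}
\begin{equation}
g(m)=2\int_0^\infty\! dR\ R^2\,W(R)\left[1-\frac{\sin^2mR}{(mR)^2}\right]>0\,.
\label{g}
\end{equation}
If $m$ varies in space with a wave number $k\ll\kappa$, the phase $2mR$ becomes twice the
line integral of $m$ along a side of the triangle. For a side with direction
$\hat n$, this multiplies the mean square phase by $\sin^2Y/Y^2$, with
$Y=\mathbf{k}\cdot\hat nR/2$. The average over $\hat n$ gives
\begin{equation}
A(k)=t+ak^2+\int_0^1\! d\xi\ g(\xi k/2)\,.
\label{Ak}
\end{equation}
\end{subequations}
The sign argument of Ref.~\cite{KB26} assumes that the relevant fluctuations
reduce the zero-field susceptibility. The present process increases it, since it
shifts $t$ by $-2\int dR\,R^2W$, and a nonzero $m$ or $k$ weakens this increase.

The other two-loop contributions are less singular. Paramagnons with $q\sim1$ or
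$q\sim\Omega$ have $\M=O(1)$. Diagrams made only of these have the Fermi-liquid size,
$m^4$ up to logarithms. One critical line enhances this by at most
$\M\sim\kappa^{-2}$, to $|m|^{10/3}$. Two critical lines and one with $q\sim\Omega$ in the
Aslamazov-Larkin diagram form a self-energy insertion in the one-loop term. Each
triangle is then of order $1/\kappa$, and the insertion $\int dq\,d\Omega\,\M^2$ is only
logarithmic. The last case is the single fermion loop with two critical lines.
All its momenta lie within $\kappa$ of one point $\hat n$ on the Fermi surface. The
rotation $\psi\to\exp(im\sigma_z\,\hat n\cdot\mathbf{r}/2)\,\psi$ removes $m$ from the fermion lines,
up to a residual splitting of order $m\kappa^2$, and it shifts the paramagnon momenta
by $\pm m\hat n$. This contribution therefore has a regular expansion in $m/\kappa$ and
$m\kappa^2/\Omega$, with no singularity at $\Omega\sim m$. For two triangles on opposite sides of
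the Fermi surface no such common rotation exists, as Eq.~(\ref{spin}) shows.

We next evaluate Eqs.~(\ref{AL}) and (\ref{closed}) for an internal propagator with
$A(q)=bq^{z-1}$, where $2<z\le3$. Then $S\sim R^{1-2/z}\to\infty$, and $\cos^2S$ can be replaced
by $1/2$. Put $\Omega_1=\lambda\Omega$, $\Omega_2=\bar\lambda\Omega$ with $\bar\lambda=1-\lambda$, and $bq^z=X\Omega$. Let
$p=1+5/z$. The $\Omega$ integral gives $\Gamma(p)\,[2R(\lambda x+\bar\lambda y)]^{-p}$. The $R$ integral
follows from
\[
\int_0^\infty\! dY\ \frac{\cos Y-1+Y^2/2}{Y^{p+1}}
=\frac{\pi}{2\,\Gamma(p+1)\,|\sin(\pi p/2)|}\qquad(2<p<4)\,.
\]
The result is
\begin{subequations}
\label{power}
\begin{align}
m^2g(m)&=C_z|m|^p\,,\qquad
\int_0^1\! d\xi\,g(\xi k/2)=\frac{C_z}{p-1}\left(\frac k2\right)^{p-2},\label{powerA}\\
C_z&=\frac{4J_z}{\pi^3(z+5)\,|\sin(\pi p/2)|\,N^2b^{5/z}}\,,\label{Cz}\\
J_z&=\int_0^1\! dx\int_0^1\! d\lambda\int_0^\infty\! dX\,
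\frac{xy\,(1+x^p+y^p)\,\min(\lambda,\bar\lambda)^2\,X^{p-2}}
{(\lambda x+\bar\lambda y)^p\,(X+|\lambda-\bar\lambda|)\,(y^zX+\lambda)\,(x^zX+\bar\lambda)}\,.
\label{J}
\end{align}
\end{subequations}

To see that $J_z$ is finite, use the symmetry of the integrand to take $y\le1/2$.
Apply $X+|\lambda-\bar\lambda|\ge X$ and $y^zX+\lambda\ge(y^zX)^\theta\lambda^{1-\theta}$, with $\theta$ slightly larger
than $\max(0,p-3)$. The $X$ integral then converges, and it leaves at most a
constant times $y^{1-z\theta}\lambda^{1+\theta}(\lambda+y)^{-p}$. The $\lambda$ integral leaves
$y^{3-p-(z-1)\theta}$. This is integrable for $p\le3$. For $p>3$ it is integrable if
$p+(z-1)(p-3)=8-2z<4$, which holds since $z>2$.

Setting $z=3$ and $b=a$ gives Eqs.~(\ref{main}). In this case
$S\sim(a^2m)^{-1/3}$. For $m\gg a^{-2}$ we thus have $\cos^2S=1$, which doubles $C$. The new
term in $A(q)$ competes with $aq^2$ below $k_*\sim a^{-2}N^{-3/2}$. It can be neglected in
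the internal lines as long as $\kappa\gg k_*$, that is, for $m\gg ak_*^3=m_*$.

There are two checks on the sign and the prefactor of Eq.~(\ref{w}). First, the
nonoscillating half of $\cos^2S$ is the third order Cooper ladder
$(N^2/6)\,{\rm Tr}\,(V\Pi)^3$, with $V=-(2\pi/N)\M\,\boldsymbol\sigma\cdot\boldsymbol\sigma'$. For a pair with total
momentum $\mathbf{P}$ and total frequency $\Omega$, each pair propagator $\Pi$ reduces to
\[
\frac1{2\pi^2}\int_{|\omega|>|\Omega|/2}\! d\omega\int\!\frac{d\hat n}{4\pi}\int_0^\infty\! dR\
e^{-2|\omega|R-iR\,\hat n\cdot\mathbf{P}\sgn\omega}\,.
\]
The $\mathbf{P}$ integral closes the triangle. With ${\rm tr}\,(\boldsymbol\sigma\cdot\boldsymbol\sigma')^3=-24$, one recovers
the weight (\ref{w}) with $\cos^2S\to1/2$. Second, for $t>0$ and $R\to\infty$, the ends of
the $x$ integral give
\begin{equation}
W(R)\simeq\frac{4}{\pi^4N^2\,t}\,\frac{\ln R}{R^5}\int\!\frac{dq\,q}{A(q)^2}\,.
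\label{FL}
\end{equation}
The usual second order backscattering term corresponds to
$W=-2/(\pi^3Nt^2R^5)$. Its amplitude $1/t$ is renormalized in the Cooper
channel~\cite{SF} by $-(\ln R/\pi N)\int dq\,q/A^2$, and this reproduces
Eq.~(\ref{FL}). In the Fermi liquid our term is thus the familiar first Cooper
logarithm. Its coefficient, however, diverges as $t^{-2}$, while the resummed
coefficient $v$ stays finite. At the crossover $m\sim t^{3/2}$, the product $m^4/t^2$
equals $m^{8/3}$.

In $d$ dimensions $G$ decays as $r^{-(d-1)/2}$, and $\boldsymbol\rho$ has $d-1$ components. The
same steps give Eq.~(\ref{w}) with another positive constant, and with
$R^{-2}\int dq\,q$ replaced by $R^{1-d}\int dq\,q^{d-2}$. The exponent becomes
\begin{equation}
p=d-2+(d+2)/z\,.
\label{pd}
\end{equation}
The convergence argument applies with $1+(d+2)/z$ in place of $p$, and it requires
$z>(d+1)/2$. For $z=3$ we obtain $p=4(d-1)/3$, and hence $d_c^+=4$.

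We return to $d=3$ and determine the order of the transition. It is first order if
$f(m)<0$ for some $m$ at $t=0$. Near the threshold the relevant magnetization is
$m\sim m_0\sim a^{-5/4}N^{-3/4}$, with $a$ exponentially large in $N$. This lies well inside
the window where the amplitude is $2C$. The minimum of
$f/m^4=2Cm^{-4/3}+v\ln(m/m_0)$ is $(3v/4)\ln(2C/C_1)$, which gives Eq.~(\ref{crit}). A
jump occurs somewhere as $t$ varies if $f'(m)/m$ is not monotonic. Its derivative is
$8m\,[\frac29(2C)m^{-4/3}+v\ln(e^{3/4}m/m_0)]$, which becomes negative for $2C<9C_1/2e$.
We show below that $g(m)/m^2$ keeps growing as a power of $1/m$ for $m<m_*$, so the
logarithm does not win there either.

For $m<m_*$, insertions of Eq.~(\ref{Ak}) into the paramagnon lines must be summed.
We do this by using the full $A$ in Eq.~(\ref{w}), so that Eqs.~(\ref{prop}),
(\ref{AL}), and (\ref{closed}) form a closed system. The frequency dependence of the
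new self-energy enters through $\Omega/k\ll1$ and can be dropped.

The omission of higher skeleton diagrams rests on the following power counting.
Diagrams with one fermion loop are covered by the spin rotation used above.
Consider one with $I$ paramagnon lines, $F\ge2$ fermion loops, and $L=I-F+1$
paramagnon loops. Let all frequencies be of order $\Omega$, let all paramagnons be
critical, and put $\zeta=\Omega/\kappa$. Each paramagnon line gives $1/N\zeta$, and each
paramagnon loop gives $\Omega\kappa^3$. With a linearized dispersion, a fermion loop with
$n$ legs gives $N\Omega^{2-n}T$. Here $T$ is the fraction of the Fermi surface on which
$|\hat n\cdot\mathbf{q}|\lesssim\Omega$ for all legs. The diagram is thus of order
$N^{1-L}\Omega^2(\kappa^2/\zeta)^L\zeta^{-I}\langle\prod T\rangle$, with an average over the loop momenta.

Two directions at an angle $\vartheta$ both satisfy the constraint for a random $\mathbf{q}$
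with probability $\zeta\min(1,\zeta/\vartheta)$. For $n\ge3$ it follows that
$\langle T^2\rangle\lesssim\zeta^{n+1}$ up to logarithms, and that $\langle T^2\rangle\lesssim\zeta^n$ if the total momentum of
some of the legs is held fixed. By isotropy, $\langle\prod T\rangle$ factorizes over the
two-connected blocks of the graph whose vertices are the fermion loops. A line
with both ends on one loop gives $\zeta$. The loops of any other block can be ordered
so that all but the first and last have both earlier and later
neighbors~\cite{st}. The Cauchy-Schwarz inequality along this ordering gives
$\zeta^{(n+1)/2}$ for those two loops and $\zeta^{n/2}$ for the others. Hence
$\langle\prod T\rangle\lesssim\zeta^{I+1}$, and the diagram is at most
\begin{equation}
\frac{\Omega\kappa^5}{N}\left[\frac{\kappa^2}{NA(\kappa)}\right]^{L-2},
\label{count}
\end{equation}
up to logarithms. The diagram we kept has $L=2$. The bracket is $1/Na$ for
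$\kappa>k_*$, and it tends to zero below $k_*$. This estimate covers regions with a single
momentum scale. We have analyzed regions with several scales only at two-loop
order. From here on we study the closed system itself.

A scale invariant solution must reproduce $A=bk^{z-1}$, compared with which $ak^2$ is
negligible. By Eq.~(\ref{powerA}) this means $p=z+1$, or $z^2=5$. The amplitude
condition $b=2^{1-z}C_z/z$ has a unique positive root, since $C_z\propto b^{-z}$. In $d$
dimensions, Eq.~(\ref{pd}) gives $z^2=(d-3)z+d+2$, which is Eq.~(\ref{zd}). Both
roots satisfy the convergence condition. The $t$-derivative of the shift
$-2\int dR\,R^2W$ behaves as $\int dR\,R^{-z+(z-1)/z}$, which converges at large $R$. So $t$ is
linear in the control parameter, and $\gamma=1$. The other exponents in
Eq.~(\ref{exps}) follow from $A=t+bk^{z-1}$ and $f=tm^2+C_z|m|^{z+1}$. On the scales that
determine them, $|t|\sim A(\Omega)\ll A(\kappa)$, so $t$ can be neglected in the internal lines.
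That a positive nonanalytic term leads to exponents of this form was noted, for
the weaker $k^{d-1}$ singularity, in Ref.~\cite{Vojta}.

In $d=3$ the map from the internal to the external exponent, $z\to5/z$, is an
involution. It does not attract to its fixed point, so general solutions need a
separate argument. They are nonlocal in scale, a known consequence of having two
time scales~\cite{BK,MRG}. We set $t=0$ and impose the cutoffs $q,\,1/R<a^{-1/2}$.
The right-hand side of Eq.~(\ref{Ak}) is a decreasing functional of $A$. It maps the
set of functions between $ak^2$ and the image of $ak^2$ continuously into an
equicontinuous subset of itself. A solution therefore exists by Schauder's
theorem.

Let $\sim$ and $\lesssim$ hold up to constant factors, and $\approx$ up to powers of
logarithms. For any solution, Eqs.~(\ref{closed}) imply
\begin{equation}
A(k)-ak^2\sim g(k)\sim\int\! dR\ R^2\,W(R)\,\min(1,k^2R^2)\,.
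\label{kernel}
\end{equation}
Up to constant factors, $A$ is thus increasing and $A/k^2$ is decreasing. Consider
the weight $\mu(\Omega)$ of the triangles with $R\sim1/\Omega$. Take $y\le1/2$ and put $q'=yq$. The
average of $\cos^2S$ over a factor of two in $R$ is of order one. With the
exponentials in Eq.~(\ref{w}) acting as cutoffs,
\begin{equation}
\mu(\Omega)\sim\frac1{N^2}\int\! dq\int_0^{q/2}\! dq'\int_0^{\Omega}\! d\Omega_1
\int_0^{\Omega q/q'}\! d\Omega_2\ \Omega_<^2\,\M(q',\Omega_1)\,\M(q,\Omega_2)\,\M(q,\Omega_1-\Omega_2)\,.
\end{equation}
Triangles whose shortest side is of order $1/\Omega$ give the same integral with
smaller frequency ranges. So $\mu(\Omega)$ is also the weight of $W$ at $R\sim1/\Omega$. We claim
that
\begin{equation}
\mu(\Omega)\approx\frac{\Omega^4K(\kappa)}{N^2A(\kappa)}\,,\qquad
K(\kappa)=\int_{q>\kappa}\frac{dq\,q}{A(q)^2}\,.
\label{mu}
\end{equation}
The lower bound comes from the region $q'\sim\kappa$, $\Omega_1\sim\Omega$, $\Omega_2\sim\Omega q/\kappa$, where each
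$\M$ is of the order of its static value. For the upper bound at $q>\kappa$, use
$\Omega_<\le\Omega_1$ and $\M(q,\cdot)\le1/A(q)$. This leaves
$\Omega^4K(\kappa)\int(dq'/q')\,\M(q',\Omega)$, and the last integral is $\lesssim\ln(1/\kappa)/A(\kappa)$. At
$q<\kappa$, use $\Omega_<^2\,\M(q',\Omega_1)\M(q,\Omega_2)\le qq'$. This leaves
$\Omega^2\int_0^\kappa dq\,q^3/A(q)\lesssim\Omega^2\kappa^4/A(\kappa)$, which is small enough because
$K(\kappa)\gtrsim\kappa^2/A(\kappa)^2$.

The integral in Eq.~(\ref{kernel}) is dominated by $\Omega\sim k$, up to logarithms. For
$\Omega>k$ this holds because $K/A$ is decreasing. For $\Omega<k$, note that
$\mu/\Omega^2\approx\kappa^2AK$, and that $\kappa<\kappa'$ implies
$A(\kappa)K(\kappa)\lesssim A(\kappa')K(\kappa')\,[1+\ln(\kappa'/\kappa)]$. The factor $\kappa^2$ then makes the integral
converge. We conclude that
\begin{equation}
A(k)\approx g(k)\approx\frac{k^2K(\kappa)}{N^2A(\kappa)}\,,\qquad k=\kappa A(\kappa)\,.
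\label{rec}
\end{equation}
Since $A(\kappa)\lesssim\kappa^{2/3}$ and $\kappa\lesssim k^{1/3}$, this confirms that $g(k)/k^2$ grows as a power
of $1/k$. Now put $\kappa=e^{-\ell}$ and $H(\ell)=\max_{\ell_0\le\ell}\ell_0\,[z(\ell_0)-2]$, so that
$K\approx e^{2H}$. The logarithm of Eq.~(\ref{rec}) reads
\begin{equation}
z(\ell')=2+\frac{1-2H(\ell)/\ell}{z(\ell)}+o(1)\,,\qquad\ell'=\ell\,z(\ell)\,.
\label{zrec}
\end{equation}

Every large $\ell'$ has this form, and we omit $o(1)$ terms in what follows. The
monotonicity properties of $A$ give $1\le z\le3$ and show that $\ell z(\ell)$ increases. If
$H$ is attained at $\ell_0$, then $\ell z(\ell)\ge2\ell_0+H\ge3H$. Equation (\ref{zrec}) then gives
$z_-\ge5/3$. From $H/\ell\ge\max(z-2,0)$ we obtain
\begin{equation}
z(\ell')\le\min\left[\,5/z(\ell),\ 2+1/z(\ell)\,\right].
\label{upper}
\end{equation}
In particular $z_+\le2+1/z_-$, and hence $H/\ell\le1/z_-$. If $z_-$ were less than $2$,
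Eq.~(\ref{zrec}) would give $2-z_-\le(2-z_-)/z_-^2$, which contradicts $z_-\ge5/3$. So
$z_-\ge2$ and $z_+\le5/2$. It follows that $1-2H/\ell\ge5-2z_+\ge0$, and Eq.~(\ref{zrec}) gives
$z_-\ge5/z_+$. Finally, Eq.~(\ref{upper}) along a sequence with $z(\ell)\to z_+$ gives
$z_-\le5/z_+$. This establishes Eq.~(\ref{bounds}). It also shows that the mass
enhancement $(3/2\pi N)\int dq\,q/A(q)$ converges. The logarithmic divergence of the
effective mass, which drives the second order transition of Ref.~\cite{BK}, is cut
off at $k_*$. This is consistent with our use of free fermion lines.

Two restrictions apply to these results. First, paramagnons cause triplet
pairing~\cite{pair} below a scale $T_c$ with $\ln(1/T_c)\gtrsim\sqrt{Na}$. The scale $m_*$,
and the scale $m_0$ near the threshold (\ref{crit}), are powers of $N$ and $a$. They
lie far above $T_c$ at large $N$, but below $T_c$ our results describe only the
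underlying normal state. Second, the exponent $8/3$ requires all three spin
components to be critical, so it does not apply to strongly anisotropic magnets
such as UGe$_2$. We also make no quantitative prediction for $N=1$. Within these
limits, soft fermionic modes do not force the transition of a clean Heisenberg
metal to be first order. Their most singular effect in the $1/N$ expansion
stabilizes a continuous one.

\end{document}
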